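# Curved Domain Walls and the Connectedness of Vacua in $N=1$ Supergravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence theorems for static, half-supersymmetric domain walls in $N=1$, $d=4$ supergravity. For one chiral field and any value of Newton's constant, under conditions of growth and nondegeneracy, any two supersymmetric vacua are joined by a chain of such walls. Flat walls do not suffice for this, and the missing links have anti-de Sitter world volumes. A rule involving the angles between gradient lines of $e^{K/2}|W|$ produces further walls, in some models infinitely many between the same two vacua. For any number of fields, every nondegenerate wall of the globally supersymmetric theory survives weak gravity. The examples include a modular invariant model and the $G_2$ interface of $N=8$ supergravity, previously found numerically.

## 1. Introduction

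Field theories with several isolated vacua generally contain domain walls. In supersymmetric theories some of these obey first order equations and keep half of the supercharges. The moduli of string compactifications vary over Planckian distances, so the question of which vacua such walls connect must be asked with gravity at full strength.

Without gravity the answer is topological. A wall maps to a straight segment in the plane of the superpotential $W$ [1], and walls are counted by intersection numbers [2]. The supergravity problem was opened by Cvetič, Griffies and Rey [3]. Cvetič and Griffies [4] sorted the static flat walls into three types and gave an example of each. They also found a severe restriction: a wall of the global theory has a flat counterpart only if its segment lies on a line through $W=0$.

Flat walls have since been extended to many fields [5], related to Morse theory [6] and studied in modular models [7]. Certain global walls can be embedded exactly by deforming $W$ [8]. Gran, Gutowski and Papadopoulos [9] showed that a half-supersymmetric wall may also have an $AdS_3$ world volume, and the behaviour of such walls near a vacuum was examined in [10]. Complete solutions of this kind describe superconformal interfaces. They are known in particular models, in closed form when there is enough symmetry and otherwise numerically [11–13]. Non-supersymmetric AdS-sliced solutions with many bounces were explored in [14], and fake supergravity [15] constructs a superpotential from a given solution. We know of no earlier theorem that deduces the existence of curved supersymmetric walls from general $K$ and $W$.

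This paper establishes three results. The first concerns the theory of [4], with one chiral field and arbitrary gravitational coupling. Under conditions (A) and (B) below, *all supersymmetric vacua are connected by chains of static half-supersymmetric walls*. No symmetry or alignment of phases is required. The statement is false if only flat walls are admitted.

The second is a criterion, again at any coupling, for walls that follow a prescribed route in field space. It can give infinitely many walls in a theory that has no flat wall at all.

The third removes the restriction found in [4]. For any number of fields, each nondegenerate wall of the global theory persists at weak coupling. The distance of its line from $W=0$ determines the curvature of its world volume.

Section 2 presents the equations and the behaviour of their orbits. Section 3 proves the first two results by topological shooting, a method that goes back to [16]. The third result is proved in Section 4, and Section 5 contains examples.

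## 2. Supergravity realization of the walls

In mostly plus signature, with $\kappa=8\pi G_N$ and $D_TW=W_T+\kappa K_TW$, the bosonic Lagrangian is

$$
e^{-1}L=\frac{R}{2\kappa}-K_{T\bar T}\,\partial_\mu T\partial^\mu\bar T-V,\qquad
V=e^{\kappa K}\left(K^{T\bar T}|D_TW|^2-3\kappa|W|^2\right). \tag{2.1}
$$

The field $T$ takes values in a connected Riemann surface $M$, and $K,W$ need only be defined up to Kähler transformations. Since $\kappa$ can be absorbed by $(K,W)\to(\kappa K,\kappa W)$, we set $\kappa=1$ until Section 4. Define

$$
m=e^{K/2}|W|,\qquad F^2=e^KK^{T\bar T}|D_TW|^2,\qquad V=F^2-3m^2. \tag{2.2}
$$

In the metric $K_{T\bar T}|dT|^2$ one has $|\nabla m|=F$ and $\Delta\ln m=2$ wherever $W\neq0$. We call $m$ the height.

By a *vacuum* we always mean a supersymmetric one, $F=0$. Minkowski vacua are the multiple zeros of $W$. AdS vacua are the critical points of $m$ with $m>0$. There the Hessian of $m$ has trace $2m$, so a nondegenerate AdS vacuum is either a *minimum* or a *saddle*. These words refer to $m$, not to $V$.

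Throughout Sections 2 and 3 we assume:

**(A)** The sets $\{m\le c\}$ are compact, there are finitely many vacua, and the AdS vacua are nondegenerate critical points of $m$.

For the first result we shall also need:

**(B)** $F>m$ outside a compact set.

Condition (B) holds, for instance, if $V\ge0$ at large field. For $K=T\bar T$ and any nonzero polynomial $W$, both conditions hold as soon as the AdS vacua are nondegenerate.

### 2.1 Self-dual equations

Take $T=T(r)$ and $ds^2=dr^2+a(r)^2ds_3^2$. Here $ds_3^2$ is Minkowski space if $k=0$, and $AdS_3$ of radius $1/|k|$ otherwise. Two supercharges are preserved if, for some phase $\xi(r)$,

$$
T'=-e^{i\xi}e^{K/2}K^{T\bar T}\,\overline{D_TW},\qquad
\xi'=\operatorname{Im}B-\operatorname{Im}(K_TT'),\qquad
\frac{a'+ik}{a}=B, \tag{2.3}
$$

where $B=e^{-i\xi}e^{K/2}W$. These are eqs. (4.18)–(4.23) of [9], with $b=ae^{i\xi}/\sqrt2$ and $dr=a\,dy$. They imply the field equations; see also [11].

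The first two equations define a smooth flow on a circle bundle over $M$, along which $B'=-F^2-iB\operatorname{Im}B$. If $a$ is defined by $a'/a=\operatorname{Re}B$, it follows that $k=a\operatorname{Im}B$ is constant. Every orbit of the flow therefore gives a solution.

An orbit is *flat* if $k=0$ and *curved* otherwise. A *wall* is an orbit defined for all $r$ on which $T$ is nonconstant and tends to a vacuum at each end. The reflection $(r,\xi)\to(-r,\xi+\pi)$ lets us take $k\ge0$. Writing $B=me^{i\theta}$ with $0\le\theta\le\pi$, we obtain away from the zeros of $W$

$$
T'=-e^{-i\theta}\nabla m,\qquad m'=-F^2\cos\theta,\qquad
\theta'=\Big(\frac{F^2}{m}-m\Big)\sin\theta. \tag{2.4}
$$

Flat orbits descend ($\theta=0$) or ascend ($\theta=\pi$) the gradient lines of $m$, and they pass straight through simple zeros of $W$. The three types of [4] are thus:

- **(I)** a gradient line between an AdS vacuum and a Minkowski vacuum;
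- **(II)** two gradient lines that leave a simple zero in opposite directions and end on saddles;
- **(III)** a gradient line between two AdS vacua.

Curved orbits have $0<\theta<\pi$, and from now on we consider only those with nonconstant $T$. They never meet a zero of $W$, because $\operatorname{Im}B>0$. They never meet a vacuum, because the circle over a vacuum is invariant. Their velocity has the component $i\sin\theta\,\nabla m$, so *a curved orbit crosses every gradient line transversally and always in the same sense*. The arguments below rest on this fact.

### 2.2 Cells

A *separatrix* is a gradient line that ends on a saddle. Each saddle has two lower and two upper separatrices. An *apex* is a zero of $W$ or a minimum. By (A), a descending line ends on an apex or a saddle, and an ascending line ends on a saddle or has $m\to\infty$.

If the theory has a saddle, some separatrix ends on each apex. Otherwise the points descending to that apex would form an open and closed set.

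The separatrices ending on an apex cut a small level circle around it into open arcs. The gradient lines through one arc fill an open set $\Sigma$, which we call a *cell*. Let $\vartheta$ be a counterclockwise coordinate on the arc, extended as a constant along each line. Then $(\vartheta,m)$ are global coordinates on $\Sigma$, and $\vartheta$ strictly increases along curved orbits.

The two ends of the arc lead up to the *first saddle* $s_-$ and the *last saddle* $s_+$ of $\Sigma$. As $\vartheta$ approaches an end, the lines converge to a broken gradient line, the first or last *side* of $\Sigma$. A side runs from the apex through $s_\pm$ to infinity. It may contain further saddles, which are then linked to $s_\pm$ by walls of type (III). The height is strictly monotonic along a side.

We call $\Sigma$ *active* if

1. its apex is a minimum, or is a simple zero at which $\Sigma$ has opening angle $\omega<\pi$; and
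2. $F>m$ in $\Sigma$ above some height.

Fix $m_*$ above all vacua so that $F>m$ for $m>m_*$ in every active cell. Around each minimum fix a small disc $U$, a component of a sublevel set of $m$, on which $F<m$ and which contains no other vacuum.

### 2.3 The fate of an orbit

Let $\Sigma$ be active, and follow an orbit forward for as long as it stays in $\Sigma$. It *escapes* if it reaches the region $m>m_*$, $\cos\theta<0$. By (2.4) it then remains in this region for as long as it moves through active cells. It is *captured* if the apex is a minimum and it reaches $T\in U$, $\cos\theta>0$. Then $\theta$ and $m$ never increase again, and $T$ converges to the apex.

A curved orbit can leave $\Sigma$ only through the last side, and not at $s_+$. We call it

- *high* if it escapes or leaves above $s_+$;
- *low* if it is captured or leaves below $s_+$;
- *trapped* otherwise.

These cases are mutually exclusive. The first two are open conditions on the initial data, since they involve only strict inequalities and transversal crossings.

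We claim that *a trapped orbit converges to a saddle on the last side, with $\theta\to0$*.

Since the orbit does not escape, $m'\le0$ whenever $m>m_*$. It therefore stays in a compact set and exists for all $r\geq 0$. It also stays away from the zeros of $W$. Otherwise a sequence of its segments would converge to a flat orbit passing through the apex within $\overline\Sigma$, which is impossible for $\omega<\pi$.

Next, $F\sin\theta\to0$. If not, the orbit would have a limit point at which the flow is transversal to a gradient line. It would then cross that line infinitely often, although $\vartheta$ is strictly increasing.

Now choose $C>\sup m$ along the orbit and put $E=(m-C)\cos\theta$. From (2.4),

$$
E'=-F^2-m(C-m)\sin^2\theta+\frac{C}{m}F^2\sin^2\theta. \tag{2.5}
$$

The last term is $o(F^2+\sin^2\theta)$, so $E'\le-c\,(F^2+\sin^2\theta)$ at large $r$ for some $c>0$. As $E$ is bounded, $F^2+\sin^2\theta$ is integrable. Its derivative is bounded, so it tends to zero.

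Hence $T$ converges to one of the finitely many AdS vacua. Near that vacuum $\theta'<0$, so $\theta\to0$. The limit is not the apex, because the orbit is not captured. Since $\Sigma$ contains no vacuum, $\vartheta$ must tend to the end of its range. The limit thus lies on the last side, as claimed.

Equations (2.4) are unchanged by $r\to-r$, $\theta\to\pi-\theta$ together with a reversal of the orientation of $M$. The same notions and conclusions therefore apply to the past, with the first side in place of the last.

### 2.4 Orbits that come from a saddle

For each active cell $\Sigma$ we now construct a *compact connected set $S$ of initial data, containing points $x_0$ and $x_1$, such that*:

- (a) $x_1$ *escapes;*
- (b) *if the apex is a minimum, $x_0$ is captured, and if the apex is a zero, $x_0$ lies over it on the flat orbit arriving from $s_-$;*
- (c) *apart from this flat orbit, every point of $S$ lies over $\Sigma$, is curved, and is trapped in the past.*

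Take a closed segment $\ell$ of a gradient line of $\Sigma$, with its top above $m_*$. If the apex is a minimum, let the bottom of $\ell$ be any point of $\Sigma\cap U$. If the apex is a zero, use the line that bisects the opening angle. In that case extend $\ell$ down to the zero, defining $\theta$ there by continuity. The data $(T,\theta)\in\ell\times[0,\pi]$ form a rectangle $Q$.

Let $Q_H$ consist of the points having a neighbourhood in $Q$ in which all curved orbits are high in the past. Define $Q_L$ in the same way with "low". These sets are open and disjoint. On the boundary of $Q$ we find the following.

- The edge $\theta=0$ lies in $Q_H$, since backwards in $r$ these orbits climb the gradient line and escape.
- The part $\theta\le\pi/2$ of the top edge lies in $Q_H$. At its endpoint one uses $\theta'>0$.
- The edge $\theta=\pi$ lies in $Q_L$. Backwards in $r$ these orbits descend, and they are either captured or pass through the zero and out of $\overline\Sigma$.
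- If the apex is a minimum, the part $\theta\ge\pi/2$ of the bottom edge lies in $Q_L$. At its endpoint one uses $\theta'<0$.

It remains to treat the bottom edge over a zero. Measure angles from $\ell$, so that $\Sigma$ is tangent to the wedge $|\arg|<\omega/2$ and $\arg(-T')=-\theta$. For $\theta>\omega/2$ the orbit comes from outside $\overline\Sigma$, so the point is in $Q_L$.

For $\theta<\omega/2$, nearby orbits have both their starting point and $-T'$ in a slightly narrower convex wedge, for a fixed short time. Backwards in $r$ they stay in that wedge during this time, and hence in $\Sigma$. They then follow a line of $\Sigma$ upward and escape, so the point is in $Q_H$. The remaining point $\theta=\omega/2$ is the flat orbit in (b).

A compact subset of a rectangle that meets every path between two opposite sides contains a compact connected set joining the other two sides [17]. We apply this to $Q\setminus(Q_H\cup Q_L)$, with the boundary arcs just found as the first pair of sides. For a zero, the bottom side is taken to be a short arc about $\theta=\omega/2$.

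The resulting set $S$ contains a point $x_1$ of the top edge with $\pi/2<\theta<\pi$. It also contains a point $x_0$ of the bottom edge, with $0<\theta<\pi/2$ for a minimum and $\theta=\omega/2$ for a zero. This gives (a) and (b). Property (c) holds because "high" and "low" are open conditions and all other flat points of $Q$ lie in $Q_H\cup Q_L$.

## 3. Existence of the walls

We extend the list (I)–(III) by two curved types. For both, $\theta$ runs from $\pi$ at $r=-\infty$ to $0$ at $r=+\infty$. The metric is then smooth for all $r$, and $a$ grows exponentially at both ends.

### 3.1 Walls within one cell

**(IV)** *Every active cell contains a curved wall running from a saddle on its first side to a saddle on its last side.*

Indeed, $x_1$ is high. The curved orbits of $S$ near $x_0$ are low, since they are captured or pass out of $\overline\Sigma$ close to the zero. If no orbit of $S$ were trapped, $S$ would split into two disjoint nonempty open sets, with $x_0$ counted as low. Some orbit is therefore trapped in both directions, and by Section 2.3 it is the required wall.

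When the apex is a minimum, $x_0$ is itself a curved wall from a saddle to the apex. The bottom of $\ell$ was arbitrary, so such a wall passes through every point of $\Sigma\cap U$.

**Theorem 1.** *Under (A) and (B), any two vacua are the ends of a finite sequence of vacua in which consecutive members are joined by a wall of type (I), (II), (III) or (IV).*

To prove this, divide the vacua into classes connected by such sequences. Two vacua joined by a gradient line are in the same class.

Consider the cells around a simple zero. If $\omega<\pi$, the cell is active by (B), and its first and last saddles are in one class by (IV) and (III). If $\omega=\pi$, they are joined by a wall of type (II). The angles add up to $2\pi$, so at most one cell has $\omega>\pi$. Hence all saddles adjacent to the zero are in one class, and we assign the zero to it. A simple zero without separatrices would be given a class of its own.

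Label each point of $M$ by the class of the endpoint of its descending line. If $p_n\to p$, a subsequence of the lines from $p_n$ converges to a broken gradient line that begins with the line from $p$. Its break points and its endpoint all belong to one class. The label is therefore locally constant. Since $M$ is connected, there is only one class. ∎

### 3.2 Walls through several cells

Here we do not need (B), but we add the assumption:

**(C)** No flat wall has saddles at both ends.

Each side of a cell then consists of a lower separatrix, one saddle and an upper separatrix. Moreover, no two separatrices at a simple zero are exactly opposite.

A *route* is a sequence of active cells $\Sigma_1,\dots,\Sigma_N$, together with a crossing from each $\Sigma_j$ into $\Sigma_{j+1}$. This crossing goes through either the lower or the upper separatrix of the last side of $\Sigma_j$. A lower crossing keeps the same apex, and we allow it only when that apex is a zero. Let $s_0$ be the first saddle of $\Sigma_1$ and $s_j$ the last saddle of $\Sigma_j$.

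The upper crossings cut the route into *turns*, each of which goes around one apex. For $0\le j<N$, let $e(j)$ be the index of the last cell in the turn containing $\Sigma_{j+1}$. Define

$$
R(j)=\min\{\,l\le e(j):\ \omega_{j+1}+\dots+\omega_l>\pi\,\}. \tag{3.1}
$$

We leave $R(j)$ undefined if there is no such $l$ or if the apex is a minimum. Geometrically, the flat orbit that descends from $s_j$ to the apex of $\Sigma_{j+1}$ emerges in $\Sigma_{R(j)}$.

A turn $\Sigma_{i+1},\dots,\Sigma_e$ is *essential* if $e$ occurs in exactly one of the two sequences

$$
i,\ R(i),\ R^2(i),\dots\qquad\text{and}\qquad i+1,\ R(i+1),\ R^2(i+1),\dots \tag{3.2}
$$

A turn consisting of a single cell is always essential. The following theorem supplies the walls of type **(V)**, those that pass through several cells.

**Theorem 2.** *Assume (A) and (C). If every turn of a route is essential, there is a curved wall from $s_0$ to $s_N$ that makes exactly the crossings of that route.*

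The proof colours the set $S$ of the cell $\Sigma_1$ with two colours. Put $h_N=1$ and $c_N=0$, and define recursively, for decreasing $j<N$,

$$
c_j=\begin{cases}h_{R(j)}&\text{if }R(j)\text{ is defined},\\ c_{e(j)}&\text{otherwise},\end{cases}
\qquad
h_j=\begin{cases}h_{j+1}&\text{if crossing }j\text{ is upper},\\ c_j&\text{if crossing }j\text{ is lower}.\end{cases} \tag{3.3}
$$

Follow a curved orbit of $S$ for as long as it obeys the route, and let $\Sigma_j$ be the last cell it reaches in this way. Give it the colour $h_j$ if it is high there, and $c_j$ if it is low or trapped. If $x_0$ is flat, give it the colour $c_0$.

Any orbit that escapes in $\Sigma_j$ has colour $h_j$. It can advance further only by upper crossings, and these do not change $h$. In particular $x_1$ has colour $h_1$.

Suppose that no orbit follows the whole route and is trapped in $\Sigma_N$. We show in three steps that the colour is then locally constant.

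*Orbits that are high or low in their last cell.* Nearby orbits reach that cell by the same transversal crossings and have the same fate there. They could advance along the route only if the next crossing is upper and they are high. In that case the original orbit, which does not advance, must have escaped. Its neighbours then escape too, and all have colour $h_j$.

*Orbits close to a descending separatrix.* Let $f_j$ be the flat orbit that descends from $s_j$ along the first side of $\Sigma_{j+1}$. Consider a curved orbit that obeys the route into $\Sigma_{j+1}$ and follows $f_j$ closely enough. We claim that its colour is $c_j$.

If the apex is a minimum, the orbit is captured in $\Sigma_{j+1}$ and has colour $c_{e(j)}$. If the apex is a zero, $f_j$ passes through it and climbs the opposite line, which by (C) is not a separatrix. The curved orbit turns counterclockwise about the zero through an angle close to $\pi$, crossing exactly the intervening lower separatrices. If $R(j)$ is defined, it escapes in $\Sigma_{R(j)}$. Otherwise it is low in $\Sigma_{e(j)}$. In every case (3.3) gives the colour $c_j$.

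With $j=0$, this shows that the colour equals $c_0$ near a flat $x_0$. A captured $x_0$ has colour $c_1=c_0$ as well.

*Orbits trapped in $\Sigma_j$ with $j<N$.* Such an orbit converges to the fixed point $T=s_j$, $\theta=0$. The eigenvalues there are $-m$ and those of $-\operatorname{Hess}m$. The point is therefore hyperbolic, and its unstable manifold consists of the two lower separatrices of $s_j$. A nearby orbit either converges to the same point or departs close to one of these separatrices.

Of the four quadrants at $s_j$, two can only be left through the separatrices and two can only be entered through them. A curved orbit therefore makes at most one crossing near $s_j$. Because $\vartheta$ increases, it cannot converge to $s_j$ after that crossing. Three possibilities remain.

- It is trapped in $\Sigma_j$, and has colour $c_j$.
- It follows the lower separatrix on the last side of $\Sigma_j$, and is low. If crossing $j$ is upper, its colour is $c_j$ by definition. If crossing $j$ is lower, it obeys the route and follows $f_j$, so its colour is again $c_j$.
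- It crosses the upper separatrix and follows the other lower separatrix. If crossing $j$ is lower, its colour is $h_j=c_j$. If crossing $j$ is upper, it obeys the route and follows $f_j$, so its colour is $c_j$.

The colour is thus locally constant on the connected set $S$, which gives $c_0=h_1$.

We now compute these two numbers. Within a turn $\Sigma_{i+1},\dots,\Sigma_e$ we have $h_j=c_j$ for $i<j<e$. By (3.3), $c_i$ equals $h_e$ if the first sequence in (3.2) contains $e$, and equals $c_e$ otherwise. The same holds for $h_{i+1}$ and the second sequence. For an essential turn, $h_e\ne c_e$ therefore implies $h_{i+1}\ne c_i$.

For $i>0$ we also have $h_i=h_{i+1}$, because turns are separated by upper crossings. Working backwards from $h_N\neq c_N$, we find $h_1\ne c_0$, a contradiction. Some orbit of $S$ thus follows the route and is trapped in $\Sigma_N$. By Section 2.3 and (c), it is the required wall. ∎

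**Corollary.** *Assume (A) and (C). If a simple zero is surrounded by active cells, the theory has infinitely many curved walls.*

Let $q$ separatrices end on the zero, and label them periodically by the integers. Let $R(i)$ be the first one at an angle greater than $\pi$ beyond $i$. This map is nondecreasing and satisfies $R(i+q)=R(i)+q$. Let $P$ be the nonempty set of integers whose residues mod $q$ are periodic under $R$. Then $R$ maps $P$ bijectively to itself.

Suppose that the sequences (3.2) merged for every $i$. Then any two such sequences would merge, and $P$ would be a single orbit of $R$. For $i\in P$ we would have $i+q=R^t(i)$ for some $t\ge1$. But $t=1$ is impossible, since the angle from $i$ to $i+q-1$ already exceeds $\pi$. And $t\ge2$ is impossible, since two steps exceed $2\pi$.

For some $i$ the two sequences are therefore disjoint, and every $e=R^t(i)$ with $t\geq1$ ends an essential turn. Different routes give different walls. ∎

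## 4. Walls of the global theory

We now restore $\kappa$ and allow $n$ chiral fields. Conditions (A)–(C) are not needed here. With $B=e^{-i\xi}e^{\kappa K/2}W$, the equations of [9] read

$$
T^{i\,\prime}=-e^{i\xi}e^{\kappa K/2}K^{i\bar j}\,\overline{D_jW},\qquad
\xi'=\kappa\operatorname{Im}\big(B-K_iT^{i\,\prime}\big),\qquad
\frac{a'+ik}{a}=\kappa B. \tag{4.1}
$$

At $\kappa=0$ they describe the walls of the global theory, along which $\xi$ and $\operatorname{Im}(e^{-i\xi}W)$ are constant. Consider such a wall from $v_-$ to $v_+$. Let $d=|\operatorname{Im}(e^{-i\xi}W)|$ be the distance of its line from $W=0$.

We call the wall *nondegenerate* if two conditions hold. The matrix $W_{ij}$ is invertible at $v_\pm$. The translation mode is, up to scale, the only solution of the linearized equation at fixed $\xi$ that decays at both ends. For $n=1$ the second condition is automatic.

We define the tension by $\sigma=2\int K_{i\bar j}T^{i\,\prime}\bar T^{j\,\prime}dr$. For a flat wall this equals $2|\Delta B|$, the energy per unit area of [4].

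**Theorem 3.** *For all sufficiently small $\kappa>0$, a nondegenerate global wall continues to a wall of (4.1), locally unique up to translation. At its centre $|k|/a=\kappa d+O(\kappa^2)$, and $\sigma\to2|W(v_+)-W(v_-)|$ as $\kappa\to0$.*

At $\kappa=0$ the circles $\{v_\pm\}\times S^1_\xi$ consist of fixed points with $n$ stable and $n$ unstable normal directions. The unstable manifold of the first circle and the stable manifold of the second each have dimension $n+1$, in a phase space of dimension $2n+1$.

A vector tangent to both is a solution of the linearized equations with $\delta\xi$ constant and $\delta T\to0$ at both ends. The variation of $\operatorname{Im}(e^{-i\xi}W)$ is independent of $r$. Comparing its values at the two ends gives

$$
\delta\xi\,\operatorname{Re}\!\big[e^{-i\xi}\big(W(v_+)-W(v_-)\big)\big]=0. \tag{4.2}
$$

The real part is nonzero, because $\operatorname{Re}(e^{-i\xi}W)$ strictly decreases along the wall. Hence $\delta\xi=0$, and $\delta T$ is the translation mode. The two manifolds therefore intersect transversally.

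By Fenichel's theorem [18], a compact normally hyperbolic invariant manifold persists under small perturbations and is locally unique. Compact pieces of its stable and unstable manifolds depend differentiably on the parameter. Here the perturbed circles are $\{v_\pm(\kappa)\}\times S^1$, where $v_\pm(\kappa)$ solves $D_iW=0$, since these circles are invariant.

The transversal intersection thus persists and gives the wall. At its centre $k/a=\kappa\operatorname{Im}B=\pm\kappa d+O(\kappa^2)$. The fields approach $v_\pm(\kappa)$ exponentially, uniformly in $\kappa$, so $\sigma$ tends to its global value. ∎

The walls excluded in [4] are those with $d\ne0$. Their limiting tension lies strictly between the type (III) value $2\big||W(v_+)|-|W(v_-)|\big|$ and the type (II) value $2\big(|W(v_+)|+|W(v_-)|\big)$. This agrees with the known range in which a thin wall has an AdS world volume, as for the branes of Karch and Randall [19].

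## 5. Examples

We shall twice use the following consequence of $\operatorname{tr}\operatorname{Hess}m>0$. An AdS vacuum at which $m$ has a negative second derivative in some direction is a nondegenerate saddle.

### 5.1 A quartic superpotential

Let $K=T\bar T$ and $W=T-T^4/4$, with arbitrary $\kappa>0$. With $x=T^3$ the vacuum equation is

$$
\frac{x-1}{1-x/4}=\kappa|x|^{2/3}. \tag{5.1}
$$

It forces $x$ to be real with $1<x<4$. On that interval $x^{-2/3}(x-1)/(1-x/4)$ rises from $0$ to $\infty$ with positive derivative. There are thus exactly three vacua. Each is a nondegenerate maximum of $m$ along its ray, and hence a saddle.

By reflection symmetry the lower separatrices are radial. Three meet at $T=0$ at angles of $2\pi/3$, and one ends on each of the zeros $T^3=4$. The saddles have equal height, so there is no flat wall.

The three cells at the origin are active and $R(i)=i+2$, so every turn is essential. By Theorem 2, for each $N\ge1$ a wall leaves each vacuum and winds about $T=0$ through the angle $2\pi N/3$. *At every coupling, any two of the vacua are joined by infinitely many half-supersymmetric walls, none of them flat.*

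### 5.2 A modular invariant model

Let $\tau=x+iy$, $K=-3\ln(2y)$ and $W=j(\tau)^{1/3}\eta(\tau)^{-6}$. This is one of the gaugino condensation models of [20]. Its global limit has a wall that misses $W=0$ [7]. We work on the quotient of the upper half plane by $\Gamma(2)$ and then lift the walls. Both $m$ and $F/m$ diverge at the cusps, and

$$
\partial_x\ln m=\tfrac13\partial_x\ln|j|+\tfrac\pi2\operatorname{Im}E_2,\qquad
\partial_y\ln m=\tfrac13\partial_y\ln|j|+\tfrac\pi2\Big(\operatorname{Re}E_2-\frac{3}{\pi y}\Big). \tag{5.2}
$$

Here $E_2=1-24\sum_n\sigma_1(n)e^{2\pi in\tau}$. It suffices to find the vacua in the region $0\le x\le\frac12$, $|\tau|\ge1$, where $e^{-2\pi y}<1/200$.

For $0<x<\frac12$, the bound $|\sin2\pi nx|\le n\sin2\pi x$ gives $\operatorname{Im}E_2<0$. The harmonic function $\partial_x\ln|j|$ vanishes on the vertical sides and at the cusp. It is negative on the open arc, where $j$ is real and decreases from $i$ to $\rho=e^{i\pi/3}$. Near $\rho$ it equals $3\operatorname{Re}(\tau-\rho)^{-1}+O(1)$ and so is bounded above. By the maximum principle it is nowhere positive. Hence $\partial_xm<0$ for $0<x<\frac12$.

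On the vertical sides $|j|$ increases with $y$. So does $E_2-3/(\pi y)$, since $|\partial_yE_2|<50\pi e^{-2\pi y}<3/(\pi y^2)$, and this function vanishes at $i$ and $\rho$. The only vacuum in the region is therefore $\tau=i$. The same estimates give $\partial_x^2m<0$ there, so it is a saddle.

The lower separatrices are the arc from $i$ to $\rho$ and its images. They form the trivalent modular tree, whose vertices are simple zeros with angles $2\pi/3$. Again there is no flat wall, every cell is active and every turn is essential, so every route is realized by a wall.

Each saddle is the first saddle of two cells, and each crossing offers two choices. *At least $2^N$ walls through $N$ cells therefore leave each vacuum.* By following the tree and inserting full revolutions, one joins any two modular images of $i$ by infinitely many walls.

### 5.3 The $G_2$ interface

The $G_2$ invariant sector of $SO(8)$ gauged supergravity is governed by (2.3) with [11]

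$$
K=-7\ln(1-|z|^2),\qquad W\propto1+7z^3+7z^4+z^7,\qquad |z|<1. \tag{5.3}
$$

Put $u=(1+z)/(1-z)=e^{\lambda+i\psi}$ with $|\psi|<\pi/2$, and $g=4u^4/(7+u^4)$. Then

$$
m\propto\frac{e^{-\lambda/2}\,|7+u^4|}{\cos^{7/2}\psi},\qquad
\partial_\lambda\ln m=\operatorname{Re}g-\tfrac12,\qquad
\partial_\psi\ln m=\tfrac72\tan\psi-\operatorname{Im}g. \tag{5.4}
$$

The height diverges on the whole boundary. The vacua satisfy $u^4=(1+7i\tan\psi)/(1-i\tan\psi)$, whose phase gives $\tan3\psi=7\tan\psi$. The solutions are the $SO(8)$ vacuum $u=1$ and the two $G_2$ vacua $|u|^4=3$, $\tan^2\psi=1/5$.

Differentiating (5.4) once more gives Hessian eigenvalues $m,m$ at the first and $m(1\pm\sqrt6)$ at the other two. So (A) holds, with one minimum, two saddles of equal height and two simple zeros at $u^4=-7$.

Each of the three apexes receives at least one of the four lower separatrices. By the symmetry $\psi\to-\psi$, exactly two end on $u=1$, one from each saddle. They lie on opposite sides of the real axis, which consists of gradient lines. The minimum therefore has two cells: $\Sigma$, containing $u>1$, and $\Sigma'$, containing $0<u<1$.

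The ratio $F/m=\big|(1-|z|^2)W_z/W+7\bar z\big|/\sqrt7$ tends to $\sqrt7$ at every boundary point except $z=-1$, which is $u=0$. For $|u|\le\frac12$ one has $|g|<0.04$ and $|\operatorname{Im}g|\le0.15\,|\psi|$. Along descending lines in this region $\lambda$ therefore increases and $d|\psi|/d\lambda\le-6|\psi|$.

Lines that start close enough to $u=0$ thus cross $|u|=\frac12$ arbitrarily near the real axis, and so belong to $\Sigma'$. Hence $\Sigma$ avoids a neighbourhood of $u=0$ and is active.

By (IV), *a supersymmetric $AdS_3$-sliced wall joins the two $G_2$ vacua*. The remark after (IV) also gives uncountably many curved walls between a $G_2$ vacuum and the $SO(8)$ vacuum. Both kinds were discovered numerically by Bobev, Pilch and Warner [11] and studied further in [12]. To our knowledge their existence had not been proved.

## 6. Summary

Flat supersymmetric walls between two saddles require special alignments of the gradient lines of $e^{K/2}|W|$. Once $AdS_3$ world volumes are admitted, no alignment is needed. With one chiral field and conditions (A) and (B), half-supersymmetric walls connect the whole set of vacua at any coupling. The angles at the zeros of $W$ determine further routes along which walls must exist. With any number of fields, weak gravity preserves every nondegenerate global wall and curves those whose line misses $W=0$.

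Theorems 1 and 2 give lower bounds on the number of walls and do not assert uniqueness. Their proofs use the monotonic coordinate $\vartheta$, which is special to one complex field, so connectedness for several fields at finite coupling remains open. We have not derived a new energy bound or analysed time-dependent perturbations.
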